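\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Hartogs Triangles and Second Differences]{Bergman Kernels of Generalized Hartogs Triangles by Second Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25}

\begin{abstract}
A short proof is given of Edholm's formulas for the Bergman kernel of $\{|z_1|^{\gamma}<|z_2|<1\}$, where $\gamma$ or $1/\gamma$ is a positive integer. Each Laurent coefficient of the kernel is a product of two ramp functions, and multiplication by the denominator turns each ramp into a tent. This produces the numerator directly, for every rational $\gamma$ at once.
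\end{abstract}

\maketitle

\section{Introduction}

The square-integrable holomorphic functions on a domain form a Hilbert space, whose reproducing kernel is the Bergman kernel of the domain. This note gives a simple way to compute that kernel for the \emph{generalized Hartogs triangles}
\begin{equation}\label{E:domain}
\h_{\gamma}=\{(z_1,z_2)\in\C^2:|z_1|^{\gamma}<|z_2|<1\}
\end{equation}
with rational exponent $\gamma>0$. In the terminology of \cite{Edh16}, $\h_\gamma$ is \emph{fat} if $\gamma>1$ and \emph{thin} if $\gamma<1$. Denote its Bergman kernel by $\B_\gamma$, and for $z,w\in\h_\gamma$ put
\[
s=z_1\bar w_1,\qquad t=z_2\bar w_2.
\]
We prove the two main theorems of \cite{Edh16}.

\begin{theorem}[Edholm]\label{T:fat}
For every positive integer $k$,
\[
\B_k(z,w)=\frac{p_k(s)t^2+q_k(s)t+s^kp_k(s)}{k\pi^2(1-t)^2(t-s^k)^2},
\]
with
\[
p_k(s)=\sum_{l=1}^{k-1}l(k-l)s^{l-1},\qquad
q_k(s)=\sum_{l=1}^{k}\big(l^2+(k-l)^2s^k\big)s^{l-1}.
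\]
\end{theorem}

\begin{theorem}[Edholm]\label{T:thin}
For every positive integer $k$,
\[
\B_{1/k}(z,w)=\frac{t^k}{\pi^2(1-t)^2(t^k-s)^2}.
\]
\end{theorem}

Earlier computations of $\B_k$ follow one of two routes. The first goes through Bell's transformation rule for proper maps \cite{Bell82}. Edholm \cite{Edh16} uses the rule to write $\B_k$ as a sum over roots of unity, and extracts $p_k$ and $q_k$ from this sum in several pages of algebra. The thin case is treated separately, by a biholomorphism. Chakrabarti, Konkel, Mainkar and Miller \cite{CKMM20} carry the method to a class of domains containing all rational triangles, and show that the coefficients of the numerator are products of tent-shaped functions. Almughrabi \cite{Alm23} simplifies their formula in dimension two, and \cite{Alm23}, \cite{CCGGW} extend it to monomial polyhedra. The recent work of Edholm and Mathew \cite{EdhMat} and of Deng and Fu \cite{DenFu} on zeros of the kernel builds on Almughrabi's formula.

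The second route, which is closer to ours, is to sum a series. Edholm and McNeal \cite{EdhMcN17} divide the monomial expansion of $\B_{m/n}$ into $m$ residue classes. They break each class into three sums, evaluate these on the diagonal by differentiating geometric series in $st^{-n/m}$, and then recombine and polarize. Boudreaux \cite{Bou22} instead sums a series of weighted Bergman kernels of the punctured disc.

We start from the same monomial expansion as \cite{EdhMcN17}, but evaluate no infinite sum. We multiply the expansion by two trinomials, one for each inequality in \eqref{E:domain}. By the elementary identity \eqref{E:tent}, all but finitely many terms cancel, and those that remain are the numerator. Proper maps, roots of unity, residue classes, differentiation of series and polarization are all avoided, and the fat and thin cases come out of one calculation.

The kernel formulas below are all known, up to notation, and the tools are classical. Identity \eqref{E:tent} is the usual expression of the linear B-spline as a second difference of a truncated power \cite{Sch73}. Clearing a denominator by differencing coefficients is a standard device for generating functions \cite[Chapter~4]{Sta12}. Our contribution is the proof obtained by combining them.

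\section{Preliminaries}

\subsection{Bergman theory}

Let $\Omega\subset\C^d$ be a domain, and let $A^2(\Omega)$ be the space of holomorphic functions on $\Omega$ whose $L^2$ norm $\|\cdot\|$, taken with respect to Lebesgue measure, is finite. We need two textbook facts; see \cite{Kra01} and \cite{JarPfl08}.

First, if $\{\phi_\alpha\}$ is an orthonormal basis of $A^2(\Omega)$, then $\sum_\alpha\phi_\alpha(z)\overline{\phi_\alpha(w)}$ converges absolutely to the Bergman kernel $\B_\Omega(z,w)$, which is continuous on $\Omega\times\Omega$. Second, if $\Omega$ is Reinhardt, that is, invariant under rotation of each coordinate, then the monomials $z^\alpha$, $\alpha\in\Z^d$, that belong to $A^2(\Omega)$ form an orthogonal basis. A Reinhardt domain therefore has the absolutely convergent expansion
\begin{equation}\label{E:Reinhardt}
\B_\Omega(z,w)=\sum_{\alpha\,:\,z^\alpha\in A^2(\Omega)}\frac{z^\alpha\bar w^\alpha}{\|z^\alpha\|^2}.
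\end{equation}

\subsection{The monomial expansion on $\h_{m/n}$}

Let $m,n$ be positive integers, and write $x_+=\max\{x,0\}$ for the \emph{ramp function}. For $(a,b)\in\Z^2$, the monomial $z_1^{a-1}z_2^{b-1}$ is holomorphic on $\h_{m/n}$ exactly when $a>0$. Its norm is then found as in \cite[Lemma~3.2]{EdhMcN17}. With $x=|z_1|^2$ and $y=|z_2|^2$,
\[
\|z_1^{a-1}z_2^{b-1}\|^2
=\pi^2\int_0^1\!\!\int_0^{y^{n/m}}x^{a-1}y^{b-1}\,dx\,dy
=\frac{\pi^2}{a}\int_0^1y^{na/m+b-1}\,dy.
\]
This equals $m\pi^2/\big(a(na+mb)\big)$ if $na+mb>0$, and is infinite otherwise. Hence \eqref{E:Reinhardt} gives, for $s\ne0$,
\begin{equation}\label{E:series}
m\pi^2st\,\B_{m/n}(z,w)=\sum_{(a,b)\in\Z^2}a_+\,(na+mb)_+\,s^at^b.
\end{equation}
The ramps vanish on the monomials outside $A^2(\h_{m/n})$. This lets the sum run over the whole lattice, where the indices can be shifted freely.

\section{Second Differences and Derivation of the Kernel}\label{S:derivation}

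Define the \emph{tent function} $T_m(x)=(m-|x|)_+$. It is a second difference of the ramp:
\begin{equation}\label{E:tent}
(x+m)_+-2x_++(x-m)_+=T_m(x),\qquad x\in\R.
\end{equation}
Indeed, the left side is $m+x$ on $[-m,0]$, is $m-x$ on $[0,m]$, and is zero elsewhere.

Second differences arise on multiplying by $(1-v)^2/v=v^{-1}-2+v$, where $v=s^it^j$ is a monomial. If $st\neq0$ and $\sum c(a,b)s^at^b$ converges absolutely, then shifting indices gives
\begin{multline}\label{E:shift}
\frac{(1-v)^2}{v}\sum_{(a,b)\in\Z^2} c(a,b)s^at^b\\
=\sum_{(a,b)\in\Z^2}\big[c(a+i,b+j)-2c(a,b)+c(a-i,b-j)\big]s^at^b.
\end{multline}
Two applications of this rule yield the formula of \cite{CKMM20} and \cite{Alm23} for rational exponents. We state it with centered indices, as used in \cite{DenFu}.

\begin{theorem}\label{T:rational}
For all positive integers $m$ and $n$,
\begin{equation}\label{E:rational}
\B_{m/n}(z,w)=\frac{P_{m,n}(s,t)}{m\pi^2(1-t)^2(t^n-s^m)^2},
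\end{equation}
where $P_{m,n}$ is the finite sum
\[
P_{m,n}(s,t)=\sum_{\substack{(a,b)\in\Z^2\\ |a|<m,\ |na+mb|<m}}T_m(a)\,T_m(na+mb)\,s^{a+m-1}t^{b+n}.
\]
\end{theorem}

\begin{proof}
Since $|s|^m<|t|^n<1$, both sides of \eqref{E:rational} are continuous on $\h_{m/n}\times\h_{m/n}$. We may therefore assume $s\ne0$.

Apply \eqref{E:shift} to \eqref{E:series} with $v=t$. The shift by $(0,1)$ fixes $a$ and adds $m$ to $na+mb$, so by \eqref{E:tent} the coefficient $a_+(na+mb)_+$ becomes $a_+T_m(na+mb)$.

Apply \eqref{E:shift} to the result with $v=s^mt^{-n}$. The shift by $(m,-n)$ fixes $na+mb$ and adds $m$ to $a$, so the coefficient becomes $T_m(a)T_m(na+mb)$. Thus
\[
\frac{(t^n-s^m)^2}{s^mt^n}\cdot\frac{(1-t)^2}{t}\cdot m\pi^2st\,\B_{m/n}(z,w)
=\sum_{(a,b)\in\Z^2}T_m(a)\,T_m(na+mb)\,s^at^b.
\]
Multiplying by $s^{m-1}t^n$ gives \eqref{E:rational}.
\end{proof}

\subsection{Proof of Theorem \ref{T:fat}}

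\begin{proof}
Take $m=k$ and $n=1$. The conditions $|a|<k$ and $|a+kb|<k$ force $b\in\{1,0,-1\}$. For $1\le l\le k$ we have $T_k(l-k)=l$ and $T_k(l)=k-l$. Writing $a=l-k$ when $a\le0$ and $a=l$ when $a>0$, we read off the terms of $P_{k,1}$:
\begin{align*}
b&=1:&&\sum_{l=1}^{k-1}l(k-l)s^{l-1}\,t^2=p_k(s)t^2,\\
b&=0:&&\sum_{l=1}^{k}l^2s^{l-1}\,t+\sum_{l=1}^{k-1}(k-l)^2s^{k+l-1}\,t=q_k(s)t,\\
b&=-1:&&\sum_{l=1}^{k-1}(k-l)l\,s^{k+l-1}=s^kp_k(s).
\end{align*}
Their sum is the stated numerator.
\end{proof}

\subsection{Proof of Theorem \ref{T:thin}}

\begin{proof}
Take $m=1$ and $n=k$. The conditions $|a|<1$ and $|ka+b|<1$ force $a=b=0$, so $P_{1,k}(s,t)=t^k$.
\end{proof}

\begin{remark}
The tent is even, so $P_{m,n}(s,t)=s^{2m-2}t^{2n}P_{m,n}(1/s,1/t)$. Restricted to $s=t$, this is the palindromic symmetry found by Edholm and Mathew \cite[Theorem~1.5]{EdhMat}.
\end{remark}

\section{A Consequence of the Method}

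The argument of Section \ref{S:derivation} works because each shift moves one ramp and fixes the other. The same happens in any dimension. This gives a short proof of the kernel formula for monomial polyhedra due to Chakrabarti, Cinzori, Gaidhane, Gregory and Wright \cite{CCGGW}, in the following form.

Let $\mu_1,\dots,\mu_d\in\Z^d$ be linearly independent, put $D=|\det(\mu_1,\dots,\mu_d)|$, and consider the Reinhardt domain
\[
U=\{z\in(\C\setminus\{0\})^d:|z^{\mu_j}|<1\text{ for }j=1,\dots,d\}.
\]
Define linear forms $\lambda_j$ on $\R^d$ by $\beta=\sum_j\lambda_j(\beta)\mu_j$. For $z,w\in U$, let $\tau=(z_1\bar w_1,\dots,z_d\bar w_d)$.

\begin{theorem}\label{T:polyhedra}
The Bergman kernel of $U$ is
\[
\B_U(z,w)=\frac{D}{\pi^d\tau_1\cdots\tau_d}
\bigg(\prod_{j=1}^d\frac{\tau^{\mu_j}}{(1-\tau^{\mu_j})^2}\bigg)
\sum_{\beta\in\Z^d}\tau^\beta\prod_{j=1}^dT_1(\lambda_j(\beta)),
\]
and the sum has finitely many nonzero terms.
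\end{theorem}

\begin{proof}
Substitute $\xi_i=\log|z_i|^2$ and then $\eta_j=\mu_j\cdot\xi$. With $\mathbf 1=(1,\dots,1)$,
\[
\|z^{\beta-\mathbf 1}\|^2
=\pi^d\int_{\{\mu_j\cdot\xi<0\text{ for all }j\}}e^{\beta\cdot\xi}\,d\xi
=\frac{\pi^d}{D}\prod_{j=1}^d\int_{-\infty}^0e^{\lambda_j(\beta)\eta_j}\,d\eta_j.
\]
The $j$th integral is $1/\lambda_j(\beta)$ if $\lambda_j(\beta)>0$, and is infinite otherwise. By \eqref{E:Reinhardt},
\[
\frac{\pi^d\tau_1\cdots\tau_d}{D}\,\B_U(z,w)=\sum_{\beta\in\Z^d}\tau^\beta\prod_{j=1}^d\lambda_j(\beta)_+.
\]
The shift by $\mu_j$ adds $1$ to $\lambda_j$ and fixes the other forms. By \eqref{E:tent}, multiplication by the nonzero factor $(1-\tau^{\mu_j})^2/\tau^{\mu_j}$ therefore replaces $\lambda_j(\beta)_+$ with $T_1(\lambda_j(\beta))$. Doing this for $j=1,\dots,d$ gives the formula. The remaining indices lie in the bounded set where every $|\lambda_j|<1$.
\end{proof}

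\begin{remark}
The monomial polyhedra of \cite{CCGGW} may also contain points of the coordinate hyperplanes. Deleting those points does not affect the kernel, because square-integrable holomorphic functions extend across a proper analytic subset \cite{Bell82}.
\end{remark}

\end{document}
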